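\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\CZ}{Calder\'on-Zygmund }
\newcommand{\case}[2]{\medskip\noindent$\bullet$ {\bf Case #1:} #2\par}
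\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A sharp quantitative compact $T(1)$ theorem \`a la Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate all the singular values of a singular integral operator with a Dini
kernel in terms of the $L^2$-norms of the operator and its transpose on normalized
bump functions. The resulting bound on the essential norm is optimal for every Dini
modulus. For standard \CZ kernels, the bound on each singular value is optimal, and
we find the exact Schatten class that $\ell^p$-testing implies. As a consequence,
compactness can be tested on the translates and dilates of one arbitrary non-zero
test function, without the $L^\infty$-condition of B\'enyi, Li, Oh, and Torres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Journ\'e \cite{DJ} characterized the $L^2$-boundedness of a singular
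integral operator $T$ by a weak boundedness property and the membership of $T(1)$
and $T^*(1)$ in {\it BMO}. Stein \cite{Stein} recast their criterion as a single
family of inequalities: $T$ is bounded exactly when $T$ and $T^*$ are uniformly
bounded in $L^2$ on $L^2$-normalized bump functions. Both results concern kernels
with H\"older regularity. K.~Li \cite{KLi} recently proved that the Dini condition
suffices for the $T(1)$ theorem.

The corresponding theory for compactness began with Villarroya \cite{V}, whose
criterion includes decay assumptions on the kernel. These assumptions were removed
by Mitkovski and Stockdale \cite{MS} and by Fragkos, Green, and Wick \cite{FGW}.
B\'enyi, Li, Oh, and Torres \cite{BLOT} then gave a version in Stein's form
(Theorem \ref{THM:A} below). It requires Stein's testing quantities to vanish at
infinity and, in addition, a precompactness condition on the images of bounded
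functions. They asked whether the latter can be dropped. Vanishing $L^2$-testing
conditions also appear in \cite[Theorem 2]{FGW}, and in J.~Li's theorem \cite{JLi}
on bilinear operators with decaying $\log^{1/2}$-Dini kernels. We therefore do not
claim priority for the bare fact that it can be dropped for H\"older kernels.

These compactness criteria are qualitative. Our goal is to determine \emph{how}
compact an operator must be when its testing quantities decay at a given rate. We
assume no decay of the kernel beyond the usual size estimate, in contrast with the
Schatten class criteria in \cite{V2}. Let $\tau_1\ge\tau_2\ge\cdots$ be Stein's
testing quantities over the dyadic cubes of $\R^d$, in decreasing order. For a
standard kernel of H\"older exponent $\delta$, our main result (Theorem
\ref{THM:1}) gives the following bound on the singular values:
\[
s_n(T)\les\inf_{m\ge n}\Big\{\Big(\frac mn\Big)^{\frac12}\tau_m
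+\Big(\frac nm\Big)^{\frac\delta d}\Big\}.
\]
We show that this bound is optimal. In particular, the essential norm of $T$ is not
comparable to $\tau_\infty=\lim\tau_m$. For small $\tau_\infty$, the best upper
bound is $\tau_\infty^{2\delta/(d+2\delta)}$, with no logarithmic factor. We obtain
the analogous sharp bound on the essential norm for every Dini modulus. We also
deduce that one test function, chosen at will, detects compactness (Theorem
\ref{THM:2}).

The proof has two main steps. First, we compress $T$ to the wavelets at which the
testing quantities are small. We estimate the compression in blocks of scales whose
lengths double as we move away, in both directions, from the scale at which testing
and kernel regularity give the same bound. Second, a telescoping argument controls
the Hilbert-Schmidt norm of the remaining part of $T$ using only the \emph{small}
testing quantities. Blocks of doubling length, and paraproducts whose symbols come
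from a single scale of the kernel, are the devices by which the Dini threshold for
boundedness is reached in \cite{KLi}. Our lower bound is a version of the estimate
of Rochberg and Semmes \cite{RS} for nearly weakly orthonormal sequences.

Section \ref{SEC:2} contains the definitions and Section \ref{SEC:3} the
statements. We prove Theorem \ref{THM:1} in Section \ref{SEC:4} and derive its
consequences in Section \ref{SEC:5}. The examples showing optimality are in Section
\ref{SEC:6}.

\section{Singular integrals, testing numbers, and singular values}\label{SEC:2}

A \emph{modulus} is a continuous, non-decreasing, concave function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ which equals $\omega(1)>0$ on
$[1,\infty)$. By concavity,
\begin{equation}\label{conc}
\min(1,s)\,\omega(t)\le\omega(st)\le\max(1,s)\,\omega(t),\qquad s,t\ge0.
\end{equation}
We call $\omega$ a \emph{Dini modulus} if $\Omega(1)<\infty$, where
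\[
\Omega(t)=\int_0^t\omega(s)\frac{ds}s .
\]
We write $\omega_s=\omega(2^{-s})$ for $s\ge0$. For integers $k\ge0$, we set
$\Omega_k=\sum_{l\ge k}\omega_l$, so that $\Omega_k\sim\Omega(2^{-k})$. We also put
\begin{equation}\label{Phi}
\Phi(t)=\inf_{N\ge1}\big\{N^{\frac d2}t+\Omega(N^{-1})\big\}
\sim\inf_{k\ge0}\big\{2^{\frac{kd}2}t+\Omega_k\big\}.
\end{equation}
Note that $\Phi(t)\to\Phi(0)=0$ as $t\to0$.

\begin{definition}
A function $K$, defined off the diagonal of $\R^d\times\R^d$, is an
\emph{$\omega$-kernel} if $|K(x,y)|\le\omega(1)|x-y|^{-d}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^d}
\]
whenever $|x-x'|<\frac12|x-y|$. A continuous linear map
$T:\mathcal S\to\mathcal S'$ \emph{has the kernel} $K$ if
$\jb{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx$ for all $f,g\in C_c^\infty$ with disjoint
supports.
\end{definition}

The standard \CZ kernels correspond to $\omega(t)=Ct^\delta$ on $[0,1]$, with
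$0<\delta\le1$. The pairing $\jb{\cdot,\cdot}$ is bilinear, $T^*$ is the transpose,
and $\|\cdot\|$ is the $L^2$-norm or the operator norm on $L^2$. We denote by
$B_z(R)$ the open ball of center $z$ and radius $R$, and by $\M$ the
Hardy-Littlewood maximal operator. The set of dyadic cubes of side length $2^{-j}$
is $\D_j$, and $\D=\bigcup_j\D_j$. A cube $Q$ has center $x_Q$ and side length
$\ell(Q)$.

\begin{definition}
Fix an integer $M\ge1$. A \emph{normalized bump function} of order $M$ is a
function $\phi\in C_c^\infty(B_0(1))$ with $|\partial^\alpha\phi|\le1$ for
$|\alpha|\le M$. For any function $\phi$, put
$\phi^{z,R}(x)=\phi(\frac{x-z}R)$ and
\[
\tau_\phi(z,R)=R^{-\frac d2}\big(\|T\phi^{z,R}\|+\|T^*\phi^{z,R}\|\big)\in[0,\infty].
\]
The \emph{testing number} of $Q\in\D$ is
$\tau(Q)=\sup_\phi\tau_\phi(x_Q,\sqrt d\,\ell(Q))$, where $\phi$ runs over the
normalized bump functions of order $M$. Let
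\[
\nu(\eta)=\#\{Q\in\D:\tau(Q)>\eta\},\qquad
\tau_n=\inf\{\eta\ge0:\nu(\eta)<n\},\qquad
\tau_\infty=\lim_{n\to\infty}\tau_n .
\]
\end{definition}

Thus $\tau_1=\sup_Q\tau(Q)$ and $\nu(\tau_n)<n$. Moreover, $\tau_\infty$ is the
upper limit of $\tau(Q)$ as $Q$ leaves every finite set. We write
$(z,R)\to\infty$ for $|z|+R+R^{-1}\to\infty$.

For a bounded operator $T$ on $L^2$, we consider the singular values and their
quadratic means:
\[
s_n(T)=\inf\{\|T-F\|:\rank F<n\},\qquad
\sigma_n(T)=\Big(\frac1n\sum_{k=1}^ns_k(T)^2\Big)^{\frac12}.
\]
We have $s_n(T)\le\sigma_n(T)$. Both sequences decrease to the essential norm
$\|T\|_e$, the distance from $T$ to the compact operators. The Schatten class $S^p$
is defined by $\{s_n(T)\}\in\ell^p$, and $\|\cdot\|_\HS$ is the norm of $S^2$. We
will use the elementary inequalities
\begin{equation}\label{sv}
s_n(E+F)\le\|E\|+s_n(F),\qquad\sigma_n(E+F)\le\|E\|+n^{-\frac12}\|F\|_\HS .
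\end{equation}
Unless we say otherwise, implicit constants depend only on $d$ and $M$.

\section{Compact $T(1)$ theorems and the main results}\label{SEC:3}

\subsection{The qualitative theorem}
In our notation, the main result of \cite{BLOT} reads as follows. Here, {\it CMO}
is the closure of $C_c^\infty$ in {\it BMO}.

\begin{oldtheorem}\label{THM:A}
An operator $T$ with a standard \CZ kernel has a compact extension to $L^2$ if and
only if both of the following hold.
\begin{itemize}
\item[(A.i)] For some $M$, every normalized bump function $\phi$ of order $M$
satisfies $\tau_\phi(z,R)\to0$ as $(z,R)\to\infty$.
\item[(A.ii)] If $\{f_n\}$ converges weak-$*$ in $L^\infty$, and $\{Tf_n\}$ and
$\{T^*f_n\}$ are bounded in {\it CMO}, then they are precompact in {\it CMO}.
\end{itemize}
\end{oldtheorem}

\subsection{The quantitative theorem}
Our main result replaces this criterion with an estimate for each singular value.

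\begin{maintheorem}[quantitative compact $T(1)$ theorem]\label{THM:1}
Let $\omega$ be a Dini modulus, and let $T$ have an $\omega$-kernel. If
$\tau_1<\infty$, then $T$ extends to a bounded operator on $L^2$ and, for every
$n\ge1$,
\begin{equation}\label{main}
\tau_n\les\sigma_n(T)\les\inf_{m\ge n}
\bigg\{\Big(\frac mn\Big)^{\frac12}\tau_m
+\Omega\Big(\Big(\frac nm\Big)^{\frac1d}\Big)\bigg\}.
\end{equation}
Moreover,
\begin{equation}\label{ess}
\tau_1\les\|T\|\les\Phi(\tau_1)\qquad\text{and}\qquad
\tau_\infty\les\|T\|_e\les\Phi(\tau_\infty).
\end{equation}
The implicit constants depend only on $d$ and $M$.
\end{maintheorem}

The next theorem contains Theorem \ref{THM:A}, with (A.ii) deleted and (A.i)
reduced to a single function. That function may have any number of vanishing
moments, and $T$ is not assumed to be bounded.

\begin{maintheorem}[one test function]\label{THM:2}
Let $\omega$ be a Dini modulus, let $T$ have an $\omega$-kernel, and let
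$\phi\in C_c^\infty$ be any non-zero function. Then $T$ extends to a compact
operator on $L^2$ if and only if $\tau_\phi(z,R)\to0$ as $(z,R)\to\infty$.
\end{maintheorem}

The upper bounds in Theorem \ref{THM:1} are attained in the following sense.

\begin{maintheorem}[optimality]\label{THM:3}
Let $\omega$ be a Dini modulus and let $M\ge\frac d2$.
\begin{itemize}
\item[(i)] For every $t>0$, there is a bounded operator $T$ with an
$\omega$-kernel such that $\tau_1\le t$ and $\|T\|=\|T\|_e\gtrsim\Phi(t)$.
\item[(ii)] Let $\omega(1)\ge t_1\ge t_2\ge\cdots>0$, with $m^{\frac12}t_m$
non-decreasing. For every $n$, there is a finite rank operator $T$ with an
$\omega$-kernel such that $\tau_m\le t_m$ for all $m$ and
\[
s_n(T)\gtrsim\inf_{m\ge n}\bigg\{\Big(\frac mn\Big)^{\frac12}t_m
+\omega\Big(\Big(\frac nm\Big)^{\frac1d}\Big)\bigg\}.
\]
\end{itemize}
\end{maintheorem}

\begin{maincorollary}\label{COR}
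Let $T$ be a bounded operator with an $\omega$-kernel.
\begin{itemize}
\item[(i)] For every Dini modulus $\omega$, we have
\[
\|T\|_\HS\sim\sup_nn^{\frac12}\tau_n\sim\liminf_{n\to\infty}n^{\frac12}\tau_n.
\]
\item[(ii)] If $\omega(t)=t^\delta$ on $[0,1]$, then
$\|T\|_e\les_\delta\tau_\infty+\tau_\infty^\gamma$, where
$\gamma=\frac{2\delta}{d+2\delta}$.
\item[(iii)] If $\omega(t)=t^\delta$ on $[0,1]$ and $2<p<\infty$, then
\[
T\in S^p\ \Longrightarrow\ \sum_{Q\in\D}\tau(Q)^p<\infty\ \Longrightarrow\
T\in S^{\tilde p},\qquad\text{where }\ \tilde p=p+\frac{(p-2)d}{2\delta}.
\]
\end{itemize}
When $M\ge\frac d2$, the exponent $\gamma$ cannot be increased. Furthermore, every
positive non-increasing sequence in $\ell^{\tilde p}$ is then, up to a constant
factor, the sequence of singular values of an operator as in \textup{(iii)} with
$\sum_Q\tau(Q)^p<\infty$.
\end{maincorollary}

\begin{remark}
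Theorem \ref{THM:3}\,(i) shows that \eqref{ess} is optimal for every Dini modulus.
Theorem \ref{THM:3}\,(ii) matches \eqref{main} whenever $\Omega\les\omega$ on
$[0,1]$, and in particular for all standard kernels. Some restriction on the decay
of $t_m$ is needed there, since $\tau_m=o(m^{-1/2})$ forces $T=0$ by Corollary
\ref{COR}\,(i). For other moduli and decaying $t_m$, a gap between $\omega$ and
$\Omega$ remains, and we do not determine the exact bound in that case. The Dini
condition cannot be weakened in Theorem \ref{THM:2}; see Remark \ref{REM:dini}.
\end{remark}

\section{Proof of Theorem \ref{THM:1}}\label{SEC:4}

\subsection{The operator at a given scale}
Fix an even function $\chi\in C_c^\infty(B_0(1))$ with $0\le\chi\le1$ and $\chi=1$
on $B_0(\frac12)$. For $i\in\Z$, let $T_i$ be the integral operator with kernel
\[
K_i(x,y)=K(x,y)\big(\chi(2^i(x-y))-\chi(2^{i+1}(x-y))\big),
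\]
which is supported in $2^{-i-2}\le|x-y|\le2^{-i}$. Write
\[
\osc_jh=\sup\{|h(x)-h(x')|:|x-x'|\le2^{-j}\}.
\]
The kernel estimates and \eqref{conc} give, for $n\ge0$,
\begin{equation}\label{Ki}
|K_i|\les2^{id}\omega_0,\quad\osc_{i+n}K_i(\cdot,y)\les2^{id}\omega_n,\quad
|T_i1|\les\omega_0,\quad\osc_{i+n}T_i1\les\omega_n .
\end{equation}
For $h\in C_c^1$ and $j\in\Z$, define
\[
H_jh=\sum_{i<j}T_ih+\sum_{i\ge j}\big(T_ih-h\,T_i1\big).
\]
Note that $H_{j+1}h=H_jh+h\,T_j1$.

\begin{lemma}\label{LEM:H}
Let $h\in C_c^1$ be supported in a ball of radius $A2^{-j}$, with
$|h|+2^{-j}|\nabla h|\le1$. Then
\[
\|H_jh\|\les_A\omega_02^{-\frac{jd}2}\qquad\text{and}\qquad
\osc_{j+n}H_jh\les_A\omega_{n/2},\quad n\ge0 .
\]
\end{lemma}

\begin{proof}
For $i<j$, the function $T_ih$ is supported in a ball of radius $O(2^{-i})$. By
\eqref{Ki}, we have $|T_ih|\les2^{(i-j)d}\omega_0$ and
$\osc_{j+n}T_ih\les2^{(i-j)d}\omega_n$. Summing over $i<j$ gives the claimed bounds
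for the first sum in $H_jh$.

For $i=j+t$ with $t\ge0$, put $G_t(x)=\int K_i(x,y)(h(y)-h(x))\,dy$. This function
is supported in a ball of radius $O(2^{-j})$, and $|G_t|\les2^{-t}\omega_0$. The
$L^2$-bound follows. If $t\le n/2$ and $|x-x'|\le2^{-j-n}$, then
\[
G_t(x)-G_t(x')=\int\big(K_i(x,y)-K_i(x',y)\big)(h(y)-h(x))\,dy
+(h(x')-h(x))\,T_i1(x')
\]
is $O(2^{-t}\omega_{n/2}+2^{-n}\omega_0)$. For $t>n/2$, we use the bound on
$|G_t|$. The total is $O(\omega_{n/2}+2^{-n/2}\omega_0)$, and
$2^{-n/2}\omega_0\le\omega_{n/2}$ by \eqref{conc}.
\end{proof}

The next identity is a form of Meyer's commutation formula \cite{M1}. We derive it
from testing on one function, without assuming weak boundedness.

\begin{lemma}\label{LEM:u}
Suppose that there are a non-zero $\phi\in C_c^\infty$ and $j_0\ge1$ such that
$2^{\frac{jd}2}\|T\phi^{z,2^{-j}}\|$ is bounded uniformly in $z\in\R^d$ and
$|j|\ge j_0$. Then there are functions $u_j\in L^2_{\rm loc}$, $j\in\Z$, with
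\begin{equation}\label{u}
Th=u_jh+H_jh\quad(h\in C_c^\infty),\qquad u_j=u_{j+1}+T_j1,
\end{equation}
and $\sup_j\sup_{Q\in\D_j}|Q|^{-\frac12}\|u_j\|_{L^2(Q)}<\infty$.
\end{lemma}

\begin{proof}
The constants in this proof may depend on $T$ and $\phi$. The operator $D=T-H_0$ is
continuous from $C_c^\infty$ to the space of distributions, and $\jb{Df,g}=0$ when
$f$ and $g$ have disjoint supports. Its Schwartz kernel is therefore supported on
the diagonal. By \cite[Theorem 5.2.3]{H}, $D=\sum_\alpha a_\alpha\partial^\alpha$ is
a locally finite sum with distributions $a_\alpha$ as coefficients.

Let $R=2^{-j}$ with $j\ge j_0$. Since $D=T-H_j+\sum_{0\le i<j}T_i1$, Lemma
\ref{LEM:H} gives $\|D\phi^{z,R}\|\les jR^{\frac d2}$. For $g,\theta\in C_c^\infty$,
we have
\[
R^{-d}\int_{\R^d}\jb{D\phi^{z,R},g\,\theta^{z,R}}\,dz
=\sum_\alpha R^{-|\alpha|}\jb{a_\alpha,g}\int\theta\,\partial^\alpha\phi .
\]
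Only $z$ in a fixed bounded set contribute, so the left-hand side is $O(j)$. The
right-hand side is a polynomial in $2^j$, which must then be constant. As $\theta$
is arbitrary, $\sum_{|\alpha|=m}\jb{a_\alpha,g}\partial^\alpha\phi=0$ for each
$m\ge1$. Taking Fourier transforms, we find $\jb{a_\alpha,g}=0$ for all
$\alpha\ne0$. Hence \eqref{u} holds with $u_0=a_0$ and the other $u_j$ given by the
recursion.

For $|j|\ge j_0$, the distribution
$u_j\phi^{z,2^{-j}}=(T-H_j)\phi^{z,2^{-j}}$ has $L^2$-norm $O(2^{-\frac{jd}2})$.
Since $|\phi|$ is bounded below on some ball and $z$ is arbitrary, the last
assertion follows for these $j$. For the finitely many remaining $j$, it follows
from the recursion and the boundedness of $T_i1$.
\end{proof}

For the rest of this section, we assume $\tau_1<\infty$. A smooth partition of
unity subordinate to the cubes $\frac32Q$, $Q\in\D_j$, shows that Lemma \ref{LEM:u}
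applies to $T$ and to $T^*$. We use \eqref{u} to extend both operators to maps
$C_c^1\to L^2$. The extensions are continuous under $C^1$-convergence with supports
in a fixed ball. Hence $\jb{Tf,g}=\jb{f,T^*g}$ and the kernel representation remain
valid on $C_c^1$.

\subsection{Wavelets and good cubes}
We use the compactly supported wavelets of Daubechies \cite{Dau,M2}. There are
real-valued functions $\varphi,\psi^1,\dots,\psi^{2^d-1}\in C_c^M$, with
$\int\psi^e=0$, whose $L^2$-normalized dyadic translates and dilates $\varphi_Q$
and $\psi^e_Q$ have the following properties. The $\psi_Q^e$ form an orthonormal
basis of $L^2$. For each $j$, the family $\{\varphi_Q\}_{Q\in\D_j}$ is an
orthonormal basis of the closed span $V_j$ of the $\psi_Q^e$ with
$\ell(Q)>2^{-j}$. We suppress $e$, so that a sum over wavelets includes a sum over
$e$. Fix $\rho\ge\sqrt d$ such that $\varphi_Q$ and $\psi_Q$ are supported in
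$B_{x_Q}(\rho\ell(Q))$.

We record three facts. First, the orthogonal projection $P_j$ onto $V_j$ satisfies
\begin{equation}\label{Pj}
|P_jf(x)|\les\M f(y)\qquad\text{for }|x-y|\le4\rho2^{-j}.
\end{equation}
Second, for a bounded function $h$, a cube $I\in\D$, and $j\in\Z$,
\begin{equation}\label{osc}
\sum_{Q\subset I,\ \ell(Q)\le2^{-j}}|\jb{h,\psi_Q}|^2\les(\osc_jh)^2|I| .
\end{equation}
Indeed, after subdividing $I$, we may assume $\ell(I)\le2^{-j}$. We then apply
Bessel's inequality to $h-h(x_I)$ restricted to $B_{x_I}(2\rho\ell(I))$. Third, the
Carleson embedding theorem and the boundedness of $\M$ give the following. If
$\mu_Q\ge0$ and $\sum_{Q\subset I}\mu_Q\le A|I|$ for all $I\in\D$, then
\begin{equation}\label{Car}
\sum_Q\mu_Q\inf_Q(\M f)^2\les A\|f\|^2 .
\end{equation}

Given $\eta\ge0$, we say that $J\in\D_j$ is \emph{$\eta$-good} if $\tau(Q)\le\eta$
for all $Q\in\D_j$ with $|x_Q-x_J|\le12\rho\ell(J)$. Let
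$\theta_J=\theta^{x_J,\ell(J)}$, where $\theta\in C_c^\infty(B_0(10\rho))$ is fixed
and equals $1$ on $B_0(9\rho)$. By the partition of unity above and mollification,
every $\eta$-good cube $J$ satisfies
\begin{equation}\label{good}
\|T\psi_J\|+\|T\varphi_J\|+|J|^{-\frac12}\|T\theta_J\|\les\eta,
\end{equation}
and the same holds for $T^*$. By \eqref{u}, we also have
\begin{equation}\label{uJ}
u_j=T\theta_J-H_j\theta_J\qquad\text{on }B_{x_J}(9\rho\ell(J)).
\end{equation}

\subsection{The estimate on the good cubes}
The following proposition is the core of the proof. It assumes no quantitative
bound on the testing numbers away from the good cubes.

\begin{proposition}\label{PROP:good}
Let $f=\sum_Jf_J\psi_J$ and $g=\sum_Qg_Q\psi_Q$ be finite sums over $\eta$-good
cubes. Then, for every integer $k\ge0$,
\[
|\jb{Tf,g}|\les\big(2^{\frac{kd}2}\eta+\Omega_k\big)\|f\|\|g\| .
\]
\end{proposition}

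\begin{proof}
Normalize $\|f\|=\|g\|=1$ and expand
$\jb{Tf,g}=\sum f_Jg_Q\jb{T\psi_J,\psi_Q}$. Throughout, $J\in\D_j$ is $\eta$-good
and $Q\in\D_q$. We treat the pairs with $q\ge j$. The pairs with $q<j$ are treated
in the same way with $T^*$. Omitting $q=j$ there is harmless, since such pairs
occur only in Cases 1 and 2, where we sum absolute values.

Call $(J,Q)$ \emph{near} if $|x_J-x_Q|\le8\rho\ell(J)$, and \emph{separated}
otherwise. For a fixed $J$, the cubes $Q$ near $J$ lie in $O(1)$ cubes of $\D_j$,
and the corresponding wavelets are supported in $B_{x_J}(9\rho\ell(J))$. For fixed
$Q$ and $j$, there are $O(1)$ near pairs $(J,Q)$. Set $L_0=4k+4$.

\case{1}{separated pairs.}
Define $i$ by $2^{-i-1}<|x_J-x_Q|\le2^{-i}$. Then $i<j$. Let $I\in\D_i$ be the cube
containing $J$, so that $Q\subset3I$. We denote by $\mathcal P(I)$ the set of
separated pairs that give rise to $I$, and put
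\[
a=j-i,\qquad b=q-i,\qquad\text{so that }1\le a\le b.
\]
The number of cubes $J\subset I$ with $a\le n$ is $O(2^{nd})$. Thus Bessel's
inequality in $Q$ and \eqref{good} give
\begin{equation}\label{HS1}
\sum_{(J,Q)\in\mathcal P(I),\ a\le n}|\jb{T\psi_J,\psi_Q}|^2\les2^{nd}\eta^2,
\qquad n\in\Z.
\end{equation}
For $(J,Q)\in\mathcal P(I)$, we have $2^{-i-2}<|x-y|<2^{-i+1}$ on the support of
$\psi_Q(x)\psi_J(y)$. On this set, $K$ coincides with
$\widetilde K_i=K_{i-2}+\dots+K_{i+1}$. We apply Bessel's inequality in $J$, and
then \eqref{osc} and \eqref{Ki} for each fixed $y$. For $n\ge0$, this yields
\begin{equation}\label{HS2}
\sum_{(J,Q)\in\mathcal P(I),\ b\ge n}|\jb{T\psi_J,\psi_Q}|^2
\le\int_{B_{x_I}(2\rho\ell(I))}\ \sum_{Q\subset3I,\ q\ge i+n}
|\jb{\widetilde K_i(\cdot,y),\psi_Q}|^2\,dy\les\omega_n^2 .
\end{equation}

Now let $r=\max(k-a,b-k)$. Since $a\le b$, we have $r\ge0$ and
$a,b\in[k-r,k+r]$. We group the pairs according to $L\le r\le2L$, where
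$L=0,1,3,7,\dots$. A pair in the $L$th group has $a\le k-L$ or $b\ge k+L$. By
\eqref{HS1}, \eqref{HS2}, and the Cauchy-Schwarz inequality, this group contributes
at most a constant times
\[
\big(2^{\frac{(k-L)d}2}\eta+\omega_{k+L}\big)\sum_{I\in\D}
\bigg(\sum_{\substack{J\subset I\\|j-i-k|\le2L}}|f_J|^2\bigg)^{\frac12}
\bigg(\sum_{\substack{Q\subset3I\\|q-i-k|\le2L}}|g_Q|^2\bigg)^{\frac12}.
\]
Each $J$ and each $Q$ occurs for $O(L+1)$ cubes $I$, so the sum over $I$ is
$O(L+1)$. As $\omega_l$ is non-increasing in $l$, the separated pairs contribute at
most a constant times
\[
\sum_{L=0,1,3,7,\dots}(L+1)\big(2^{\frac{(k-L)d}2}\eta+\omega_{k+L}\big)
\les2^{\frac{kd}2}\eta+\Omega_k .
\]

\case{2}{near pairs with $q-j<L_0$.}
By \eqref{good} and Bessel's inequality, the contribution is at most a constant
times
\[
\eta\sum_J|f_J|\bigg(\sum_{Q\text{ near }J,\ q-j<L_0}|g_Q|^2\bigg)^{\frac12}
\les L_0^{\frac12}\eta\les2^{\frac{kd}2}\eta .
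\]

\case{3}{near pairs with $q-j\ge L_0$.}
In this case, $L$ runs over $L_0,2L_0,4L_0,\dots$. Since $L_0/4>k$, we have
\begin{equation}\label{sumL}
\sum_LL\,\omega_{L/2}\le4\sum_L\sum_{L/4<l\le L/2}\omega_l\le4\Omega_k .
\end{equation}
By \eqref{u}, we can write
$\jb{T\psi_J,\psi_Q}=\psi_J(x_Q)\jb{u_j,\psi_Q}+e(J,Q)$, where
\[
e(J,Q)=\jb{u_j,(\psi_J-\psi_J(x_Q))\psi_Q}+\jb{H_j\psi_J,\psi_Q}.
\]
By \eqref{uJ}, \eqref{good}, and Lemma \ref{LEM:H}, the $L^2$-norm of $u_j$ on
$B_{x_J}(9\rho\ell(J))$ is $O((\eta+\omega_0)|J|^{\frac12})$. Also,
$|\psi_J-\psi_J(x_Q)|\les2^{j-q}|J|^{-\frac12}$ on the support of $\psi_Q$, and
these supports have bounded overlap for fixed $q$. This controls the first term of
$e(J,Q)$. For the second, we use Lemma \ref{LEM:H} and \eqref{osc}. We obtain
\[
\bigg(\sum_{Q\text{ near }J,\ q-j\ge L}|e(J,Q)|^2\bigg)^{\frac12}
\les2^{-L}(\eta+\omega_0)+\omega_{L/2}\les2^{-L}\eta+\omega_{L/2}.
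\]
We sum over each range $L\le q-j<2L$ as in Case 2. By \eqref{sumL}, the terms
$e(J,Q)$ contribute at most a constant times
$\sum_LL^{\frac12}(2^{-L}\eta+\omega_{L/2})\les\eta+\Omega_k$.

It remains to estimate
\[
\Lambda=\sum_Qg_Q\sum_{j\le q-L_0}\jb{u_j,\psi_Q}\sum_{J\in\D_j}f_J\psi_J(x_Q).
\]
We have dropped the restriction to near pairs, since $\psi_J(x_Q)=0$ for separated
ones. Define
\begin{equation}\label{beta}
\beta_Q=\jb{u_j,\psi_Q}+\sum_{i<j}\jb{T_i1,\psi_Q}.
\end{equation}
The series converges absolutely by \eqref{Ki} and the Dini condition, and $\beta_Q$
is independent of $j$ by \eqref{u}. Therefore, $\Lambda=\Lambda_1-\Lambda_2$, where
\begin{align*}
\Lambda_1&=\sum_Qg_Q\,\beta_Q\,P_{q-L_0+1}f(x_Q),\\
\Lambda_2&=\sum_Qg_Q\sum_{i<q-L_0}\jb{T_i1,\psi_Q}\,(P_{q-L_0+1}-P_{i+1})f(x_Q).
\end{align*}

We first consider $\Lambda_2$. Fix $i$ and $L$, and take the terms with
$L\le q-i<2L$. Put $f^{i,L}=(P_{i+2L}-P_{i+1})f$, and define $g^{i,L}$ likewise. By
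\eqref{Pj},
\[
|(P_{q-L_0+1}-P_{i+1})f(x_Q)|=|P_{q-L_0+1}f^{i,L}(x_Q)|\les\inf_Q\M f^{i,L}.
\]
By \eqref{osc} and \eqref{Ki}, the numbers $|\jb{T_i1,\psi_Q}|^2$ with $q\ge i+L$
satisfy the hypothesis of \eqref{Car} with $A\les\omega_L^2$. Hence, by
\eqref{sumL},
\[
|\Lambda_2|\les\sum_L\omega_L\sum_{i\in\Z}\|f^{i,L}\|\|g^{i,L}\|
\les\sum_LL\,\omega_L\les\Omega_k .
\]

We turn to $\Lambda_1$. We claim that every $\eta$-good cube $J\in\D_j$ satisfies
\begin{equation}\label{betaJ}
\sum_{Q\text{ near }J,\ q-j\ge L_0}|\beta_Q|^2\les(\eta+\Omega_k)^2|J| .
\end{equation}
Indeed, for such $Q$, \eqref{uJ} and \eqref{beta} give
\[
\beta_Q=\jb{T\theta_J,\psi_Q}-\jb{H_j\theta_J,\psi_Q}+\sum_{i<j}\jb{T_i1,\psi_Q}.
\]
We use \eqref{good} and Bessel's inequality for the first term. For the others, we
use \eqref{osc} together with Lemma \ref{LEM:H} and \eqref{Ki}. The $\ell^2$-norm
in $Q$ is then at most a constant times
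$(\eta+\omega_{L_0/2}+\sum_{i<j}\omega_{L_0+j-i})|J|^{\frac12}$, which proves
\eqref{betaJ}.

For each $Q$ that contributes to $\Lambda_1$, choose a smallest cube $J=J(Q)$ such
that $j\le q-L_0$ and $f_J\psi_J(x_Q)\ne0$. This cube is $\eta$-good. By its
minimality and \eqref{Pj},
\[
|P_{q-L_0+1}f(x_Q)|=|P_{j+1}f(x_Q)|\les\inf_{J(Q)}\M f .
\]
Put $\mu_J=\sum_{Q:\,J(Q)=J}|\beta_Q|^2$. Given $I\in\D$, consider the maximal cubes
$J_0\subset I$ among the finitely many cubes $J(Q)$. They are disjoint and
$\eta$-good. If $J(Q)\subset J_0$, then $Q$ is near $J_0$ and
$\ell(Q)\le2^{-L_0}\ell(J_0)$. Thus \eqref{betaJ} implies
$\sum_{J\subset I}\mu_J\les(\eta+\Omega_k)^2|I|$. By the Cauchy-Schwarz inequality
and \eqref{Car},
\[
|\Lambda_1|\les\Big(\sum_J\mu_J\inf_J(\M f)^2\Big)^{\frac12}\les\eta+\Omega_k .
\]
This completes Case 3 and the proof.
\end{proof}

When $\eta=\tau_1$, every cube is $\eta$-good. Proposition \ref{PROP:good} then
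yields a bounded operator $\widetilde T$ on $L^2$ that agrees with $T$ on finite
wavelet sums, with $\|\widetilde T\|\les\Phi(\tau_1)$. Its transpose agrees with
$T^*$ on such sums. For $f\in C_c^\infty$ and a finite wavelet sum $g$, we
therefore have $\jb{Tf,g}=\jb{f,T^*g}=\jb{\widetilde Tf,g}$. Hence $\widetilde T$
extends $T$, and from now on we denote it by $T$.

\subsection{The remaining cubes}
The testing numbers of the cubes that are not $\eta$-good may be far larger than
$\eta$. Nevertheless, these cubes enter the next estimate only through their
number.

\begin{proposition}\label{PROP:dec}
If $\nu(\eta)<\infty$, then $T=E+F$, where $F$ has finite rank and
\[
\|E\|\les\Phi(\eta),\qquad\|F\|_\HS\les\eta\,\nu(\eta)^{\frac12}.
\]
\end{proposition}

\begin{proof}
Let $\B$ be the set of cubes that are not $\eta$-good, so that
$\#\B\les\nu(\eta)$. Let $\Pi$ be the orthogonal projection onto the span of
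$\{\psi_J\}_{J\in\B}$, and set
\[
E=(1-\Pi)T(1-\Pi),\qquad F=T\Pi+\Pi T(1-\Pi).
\]
The bound on $E$ follows from Proposition \ref{PROP:good} and \eqref{Phi}. Since
$\|F\|_\HS\le\|T\Pi\|_\HS+\|T^*\Pi\|_\HS$, it suffices by symmetry to estimate
$\|T\Pi\|_\HS$. With $\B_j=\B\cap\D_j$, put
\[
X_j=\sum_{J\in\B_j}\|T\varphi_J\|^2,\qquad Y_j=\sum_{J\in\B_j}\|T\psi_J\|^2 .
\]
The functions $\varphi_J$ and $\psi_J$, $J\in\B_j$, form an orthonormal system in
$V_{j+1}$. As they have compact supports, they lie in the span of
$\{\varphi_Q\}_{Q\in\mathcal N}$ for some $\mathcal N\subset\D_{j+1}$ with
$\#\mathcal N\les\#\B_j$. The Hilbert-Schmidt norm of the restriction of $T$ to a
subspace increases with the subspace. Also, each $Q\in\mathcal N$ either belongs to
$\B_{j+1}$ or satisfies \eqref{good}. Thus,
\[
X_j+Y_j\le\sum_{Q\in\mathcal N}\|T\varphi_Q\|^2\le X_{j+1}+C\eta^2\,\#\B_j .
\]
Only finitely many $X_j$ are non-zero, and they cancel when we sum over $j$. We
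conclude that $\|T\Pi\|_\HS^2=\sum_jY_j\les\eta^2\,\#\B$.
\end{proof}

We apply Proposition \ref{PROP:dec} with $\eta=\tau_m$. Since $\nu(\tau_m)<m$,
\eqref{sv} gives
\[
\sigma_n(T)\les\Phi(\tau_m)+\Big(\frac mn\Big)^{\frac12}\tau_m
\qquad\text{and}\qquad\|T\|_e\les\Phi(\tau_m).
\]
Taking $N=(m/n)^{\frac1d}$ in \eqref{Phi}, we obtain the upper bound in
\eqref{main}. Letting $m\to\infty$, we obtain $\|T\|_e\les\Phi(\tau_\infty)$.

\subsection{The lower bound}
This part does not use the kernel estimates. Given $\varepsilon>0$, write $T=E+F$
with $\rank F<n$ and $\|E\|\le\sigma_n(T)+\varepsilon$. By \eqref{sv},
$\|F\|_\HS\le n^{\frac12}(2\sigma_n(T)+\varepsilon)$. Let $F(x,y)$ be the integral
kernel of $F$, and put $v(y)=\|F(\cdot,y)\|+\|F(y,\cdot)\|$. Then
$\|v\|\le2\|F\|_\HS$. By Minkowski's inequality,
\[
\tau(Q)\le C\|E\|+C|Q|^{\frac12}\inf_Q\M v .
\]
For $\eta>0$, summing a geometric series at each point gives
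\[
\#\big\{Q:|Q|^{\frac12}\inf_Q\M v>\eta\big\}
\le\int_{\R^d}\sum_{Q\ni x,\ |Q|^{-1}<\eta^{-2}\M v(x)^2}\frac1{|Q|}\,dx
\les\frac{\|v\|^2}{\eta^2}.
\]
Hence $\tau_n\les\|E\|+n^{-\frac12}\|F\|_\HS\les\sigma_n(T)+\varepsilon$, which
proves the lower bound in \eqref{main}. The lower bounds in \eqref{ess} are the
cases $n=1$ and $n\to\infty$. The proof of Theorem \ref{THM:1} is complete.

\section{Compactness and Schatten classes}\label{SEC:5}

\begin{proof}[Proof of Theorem \ref{THM:2}]
The functions $R^{-\frac d2}\phi^{z,R}$ tend weakly to $0$ in $L^2$ as
$(z,R)\to\infty$. If $T$ is compact, then so is $T^*$, and hence
$\tau_\phi(z,R)\to0$.

Conversely, suppose that $\tau_\phi(z,R)\to0$. Then Lemma \ref{LEM:u} applies to
$T$ and $T^*$. Together with Lemma \ref{LEM:H}, it gives $\tau_1<\infty$, so $T$ is
bounded by Theorem \ref{THM:1}. It follows that
\[
X=\{h\in L^2:\tau_h(z,R)\to0\text{ as }(z,R)\to\infty\}
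\]
is a closed subspace of $L^2$. It contains every translate of $\phi$, because
$\tau_{\phi(\cdot-y)}(z,R)=\tau_\phi(z+Ry,R)$. The function $\widehat\phi$ is real
analytic and not identically zero, so it is non-zero almost everywhere. By
Plancherel's theorem, the translates of $\phi$ span a dense subspace. Thus $X=L^2$.

Since $\tau_h(z,R)\le2\|T\|\|h\|$, the convergence is uniform for $h$ in a
precompact subset of $L^2$. The normalized bump functions of order $M\ge1$ form
such a subset. Therefore $\tau_\infty=0$, and \eqref{ess} gives $\|T\|_e=0$.
\end{proof}

\begin{remark}
If $T$ is bounded and $\int\phi\ne0$, then the one function $\phi$ also gives the
sharp estimate:
\[
\|T\|_e\les_\phi\Phi\Big(\limsup_{(z,R)\to\infty}\tau_\phi(z,R)\Big).
\]
To see this, take $M>\frac d2$. Choose an inhomogeneous Littlewood-Paley partition
$1=\sum_{j\ge0}\vartheta_j$ such that $\widehat\phi(2^{-j}\xi)\ne0$ on the support
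of $\vartheta_j$. For a normalized bump function $h$, define $h_j$ by
$\widehat h_j=\widehat h\,\vartheta_j/\widehat\phi(2^{-j}\cdot)$. Then
$|h_j(y)|\les_\phi2^{-jM}(1+|y|)^{-d-1}$ and
$h=\sum_j2^{jd}\int h_j(y)\phi^{y,2^{-j}}dy$. Hence
\[
\tau_h(z,R)\les_\phi\sum_{j\ge0}2^{j(\frac d2-M)}
\int\frac{\tau_\phi(z+Ry,2^{-j}R)}{(1+|y|)^{d+1}}\,dy .
\]
Since $\tau_\phi$ is bounded, Fatou's lemma gives
$\tau_\infty\les_\phi\limsup\tau_\phi$, and we apply \eqref{ess}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{COR}\,\textup{(i)--(iii)}]
By \eqref{main}, for $m\ge n$ we have
\[
n^{\frac12}\tau_n\les\Big(\sum_{k\le n}s_k(T)^2\Big)^{\frac12}
\les m^{\frac12}\tau_m+n^{\frac12}\Omega\big((n/m)^{\frac1d}\big).
\]
Taking the lower limit as $m\to\infty$, and then the supremum over $n$, we get (i).
For $\omega(t)=t^\delta$, optimizing in \eqref{Phi} gives
$\Phi(t)\sim_\delta t+t^\gamma$. This proves (ii).

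The first implication in (iii) follows from $\tau_n\les\sigma_n(T)$ and Hardy's
inequality in $\ell^{p/2}$. For the second, let $0<\lambda\le1$ and
$\eta=\lambda^{1/\gamma}$, so that $\Phi(\eta)\les_\delta\lambda$. By Proposition
\ref{PROP:dec} and \eqref{sv}, there is $C=C(d,M,\delta)$ such that
\[
\#\{n:s_n(T)>C\lambda\}\le\#\{n:s_n(F)>\lambda\}\les\lambda^{-2}\eta^2\nu(\eta).
\]
Since $\gamma(\tilde p-2)=p-2$, we obtain
\[
\int_0^1\lambda^{\tilde p}\,\#\{n:s_n(T)>C\lambda\}\frac{d\lambda}\lambda
\les\int_0^1\eta^p\,\nu(\eta)\frac{d\eta}\eta\les\sum_Q\tau(Q)^p<\infty .
\]
As $T$ is bounded, it follows that $T\in S^{\tilde p}$.
\end{proof}

\section{Optimality}\label{SEC:6}

In this section, $M\ge\frac d2$. Fix a non-negative function $\zeta\in C_c^\infty$,
supported in $\frac12<|x|<1$, with $\int\zeta=1$. For $N\ge1$, put
$v_N(x)=e^{iNx_1}\zeta(x)$. Let $\phi$ be a normalized bump function of order $M$,
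and let $R_0=\min(R,1)$. The trivial bound and $M$ integrations by parts in $x_1$
give
\begin{equation}\label{ibp}
\Big|\int v_N\,\phi^{z,R}\Big|\les R_0^d\min\big(1,(NR_0)^{-M}\big)
\le N^{-\frac d2}R_0^{\frac d2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:3}]
(i) If $t\ge\Omega_0$, then $\Phi(t)\les t$, and we take a small multiple of $t$
times the identity. Let $t<\Omega_0$, and let $k\ge1$ be the least integer with
$2^{-\frac{kd}2}\Omega_k\le t$. By \eqref{Phi} and the minimality of $k$, we have
$\Phi(t)\les\Omega_{k-1}\le3\Omega_k$. Define
\[
Tf=\sum_{l\ge k}\omega_l\,\kappa_l*f,\qquad
\kappa_l(x)=2^{-ld}v_{2^l}(2^{-l}x)=2^{-ld}e^{ix_1}\zeta(2^{-l}x).
\]
The function $\kappa_l$ is supported in $|x|\sim2^l$, and
$|\kappa_l|+|\nabla\kappa_l|\les2^{-ld}$. By \eqref{conc},
\[
\omega_l|\kappa_l(x+h)-\kappa_l(x)|\les2^{-ld}\omega_l\min(1,|h|)
\le2^{-ld}\omega(2^{-l}|h|).
\]
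Hence a constant multiple of $T$ has an $\omega$-kernel.

The function $v_N*\phi^{z,R}$ is supported in a ball of radius $R+1$, so
\eqref{ibp} gives $\|v_N*\phi^{z,R}\|\les N^{-\frac d2}R^{\frac d2}$. By scaling,
\begin{equation}\label{kappa}
\|\kappa_l*\phi^{z,R}\|\les2^{-\frac{ld}2}R^{\frac d2}.
\end{equation}
The same holds for the transpose. Thus
$\tau_1\les2^{-\frac{kd}2}\Omega_k\le t$.

On the other hand, the Fourier multiplier of $T$ is continuous and takes the value
$\Omega_k$ at $e_1=(1,0,\dots,0)$. Hence $\|T\|\ge\Omega_k\gtrsim\Phi(t)$. Finally,
$\|T\|_e=\|T\|$, because $T$ commutes with translations and the translates of an
$L^2$-function tend weakly to $0$. A small constant multiple of $T$ has all the
required properties.

(ii) For $N\ge1$ and $\lambda>0$, consider
\begin{equation}\label{rank}
Tf=\lambda\sum_{r=1}^n\jb{f,\overline{w_r}}\,w_r,\qquad w_r=v_N(\cdot-4re_1).
\end{equation}
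It has $n$ non-zero singular values, all equal to $\lambda\|\zeta\|^2$. Its kernel
is supported in $|x-y|\le2$, is $O(\lambda)$, and has gradient $O(\lambda N)$. By
\eqref{conc}, it is an $\omega$-kernel if $\lambda\le c\,\omega(1/N)$ with $c$
small. A ball of radius $R$ meets the supports of $O(\max(R,1)^d)$ functions $w_r$,
so \eqref{ibp} gives $\tau_1\les\lambda N^{-\frac d2}$. Combining this with the
lower bound in \eqref{main}, we get
\begin{equation}\label{taum}
\tau_m\les\lambda\min\big(N^{-\frac d2},(n/m)^{\frac12}\big),\qquad m\ge1 .
\end{equation}

Let $k\ge0$ be the least integer with $2^{\frac{kd}2}t_{n2^{kd}}\ge\omega_k$. It
exists because the left-hand side is positive and non-decreasing in $k$. Take
$N=2^k$, $\lambda=c\,\omega_k$, and $m_0=nN^d$. If $c$ is small, then \eqref{taum}
and the two monotonicity assumptions give
\[
\tau_m\le t_{m_0}\min\big(1,(m_0/m)^{\frac12}\big)\le t_m\qquad\text{for all }m .
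\]
If $k\ge1$, then the choice $m=n2^{(k-1)d}$ shows that the infimum in (ii) is at
most $2\omega_{k-1}\le4\omega_k$. If $k=0$, the choice $m=n$ bounds it by
$2\omega_0$. In both cases, it is $O(s_n(T))$.
\end{proof}

\begin{proof}[Proof of the last assertions of Corollary \ref{COR}]
The optimality of $\gamma$ follows from Theorem \ref{THM:3}\,(i). Let
$\{\lambda_r\}\in\ell^{\tilde p}$ be positive and non-increasing. We may assume
$\lambda_1\le1$. Put $N_r=\lambda_r^{-1/\delta}$ and
$w_r=v_{N_r}(\cdot-4^re_1)$, and define
\[
T=\sum_{r\ge1}U_r,\qquad U_rf=\lambda_r\jb{f,\overline{w_r}}\,w_r .
\]
As for \eqref{rank}, a constant multiple of $T$ has an $\omega$-kernel with
$\omega(t)=t^\delta$, and $s_r(T)=\lambda_r\|\zeta\|^2$. Write $\tau^{(r)}(Q)$ for
the testing numbers of $U_r$. By \eqref{taum} with $n=1$, and since $p>2$,
\[
\sum_Q\tau^{(r)}(Q)^p\les_p\lambda_r^pN_r^{d-\frac{pd}2}=\lambda_r^{\tilde p}.
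\]
If $\ell(Q)\le1$, then $\tau^{(r)}(Q)\ne0$ for only $O(1)$ values of $r$. These
cubes therefore contribute a finite amount to $\sum_Q\tau(Q)^p$.

If $\ell(Q)=2^s$ with $s\ge1$, then $\tau^{(r)}(Q)\ne0$ for $O(s)$ values of $r$.
For each $r$, this happens for $O(1)$ cubes of that size, and
$\tau^{(r)}(Q)\les\lambda_rN_r^{-\frac d2}2^{-\frac{sd}2}$ by \eqref{ibp}. Hence
these cubes contribute at most a constant times
$\sum_{s\ge1}s^{p-1}2^{-\frac{spd}2}\sum_r\lambda_r^{\tilde p}<\infty$.
\end{proof}

\begin{remark}\label{REM:dini}
Theorem \ref{THM:2} fails for every modulus $\omega$ that is not Dini. For each
$r\ge1$, choose $L_r$ with $1\le\sum_{l=r}^{L_r}\omega_l\le1+\omega_0$. Let $W_r$
be convolution with $\sum_{l=r}^{L_r}\omega_l\kappa_l$, so that
$1\le\|W_r\|\le1+\omega_0$. Let $\chi_r=\chi^{z_r,R_r}$, where $R_r\ge2^{L_r}$ is
so large that $\|\chi_rW_r\chi_r\|\ge\frac12$, and the $z_r$ are chosen to make the
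balls $B_{z_r}(R_r)$ disjoint. Then $T=\sum_r\chi_rW_r\chi_r$ is bounded and not
compact. A constant multiple of it has an $\omega$-kernel, by the computation in
the proof of Theorem \ref{THM:3}\,(i) and the inequality $R_r\ge2^{L_r}$.

Now fix $\phi\in C_c^\infty$. The product $\chi_r\phi^{z,R}$ is a bounded multiple
of a normalized bump function at a scale comparable to $\min(R,R_r)$. By
\eqref{kappa}, the $r$th summand of $T$ has
$\tau_\phi(z,R)\les_\phi\omega_02^{-\frac{rd}2}$. Each summand is Hilbert-Schmidt,
so its testing function tends to $0$ at infinity. By dominated convergence,
$\tau_\phi(z,R)\to0$ for $T$ as well.
\end{remark}

\end{document}
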